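\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\St}{\mathrm{St}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\rH}{\widetilde H}
\newcommand{\Hp}{H_{(p)}}
\newcommand{\Hpb}{\overline H_{(p)}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}

\title{The $\ell^p$-cohomology of the handlebody group\\ and the mapping class group}
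\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $1<p<\infty$, we find the degrees in which the handlebody group has $\ell^p$-cohomology. In genus $g\ge2$, the reduced cohomology is zero in all degrees, and the unreduced cohomology is nonzero exactly in degrees $2g-2$ through $3g-3$. For the mapping class group of a surface, we prove vanishing up to the homotopy dimension of the curve complex. This range is sharp in genus zero, in genus one, and for the closed surface of genus two. The proofs combine averages of commuting Dehn twists.
\end{abstract}

\section{Introduction}

The $\ell^p$-cohomology of hyperbolic space moves from one degree to another as $p$ varies. We show that for the handlebody group it occupies a fixed interval of degrees, and that none of it survives reduction.

To state this precisely, let $G$ be a group of type $FP_\infty$ and let $1<p<\infty$. The \emph{$\ell^p$-cohomology} of $G$ is
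$$\Hp^k(G)=H^k\big(G;\ell^p(G)\big).$$
It is the cohomology of a complex of Banach spaces, so it has a natural topology, which need not be Hausdorff. Its quotient by the closure of zero is the \emph{reduced} cohomology $\Hpb^k(G)$. Both are quasi-isometry invariants \cite{Gr2}.

Throughout, $S$ is an orientable surface of genus $g$ with $n$ punctures and $\chi(S)<0$, and $\xi=3g-3+n$. We regard $S$ as the boundary of a handlebody $W$ with $n$ marked points. The \emph{handlebody group} $\Mod(W)$ consists of the elements of the mapping class group $\Mod(S)$ that extend over $W$. Mapping classes fix each puncture; allowing permutations would not change the cohomology.

Andrew, Hensel, Hughes and Wade showed that the reduced $\ell^2$-cohomology of the handlebody group vanishes. They asked for its reduced and unreduced $\ell^p$-cohomology \cite[Theorem 6.1 and Problem 29]{AHHW}. Our main result computes the former and decides exactly when the latter is zero.

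\begin{introthm}\label{A}
Let $g\ge1$ and $1<p<\infty$. Then $\Hpb^k(\Mod(W))=0$ for every $k$, and
$$\Hp^k(\Mod(W))\ne0\quad\Longleftrightarrow\quad 2g-2+n\le k\le 3g-3+n.$$
\end{introthm}

Taking $p=2$, we find that zero is in the spectrum of the Laplacian on $k$-cochains exactly when $2g-3+n\le k\le 3g-3+n$.

If a group has a central element of infinite order, then averaging over its powers shrinks any cycle without changing its homology class (see \cite{Gr2}). The twist about a meridian is central only in the stabilizer of that meridian. We therefore have to pass from one twist to another across the disk complex. The obstructions to doing so lie in the homology of mapping class groups of punctured spheres, and they are removed by a version of the next theorem with more general coefficients. Put
$$r(S)=\begin{cases}n-3,& g=0,\\ 2g-2+n,& g\ge1,\ n\ge1,\\ 2g-1,& n=0.\end{cases}$$

\begin{introthm}\label{B}
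For $1<p<\infty$, the space $\Hp^k(\Mod(S))$ is zero for $k<r(S)$ and Hausdorff for $k=r(S)$. If $g\le1$ or $(g,n)=(2,0)$, then it is nonzero exactly when $k=\xi$.
\end{introthm}

We deduce this from a decomposition of the chain complex of the right-angled Artin group with one generator for each curve. The same decomposition extends to all $p$ the vanishing criterion that Davis and Leary \cite{DL} obtained for $p=2$.

\begin{introthm}\label{Cthm}
Let $A_L$ be the right-angled Artin group of a finite flag complex $L$, and let $1<p<\infty$. Then $\Hpb^k(A_L)=0$ if and only if $\rH_{k-1}(L;\C)=0$.
\end{introthm}

Theorem \ref{B} adds to the analogy between mapping class groups and lattices of higher rank. Gromov conjectured that the $L^p$-cohomology of a symmetric space of noncompact type vanishes below the rank and is Hausdorff at the rank. This was recently proved by Bader, Bader, Bader and Sauer \cite{BBBS}. The largest rank of an abelian subgroup of $\Mod(S)$ is $\xi$, so Theorem \ref{B} gives the corresponding statement when $g\le1$ or $(g,n)=(2,0)$. For the other surfaces we do not settle the degrees $r(S)\le k<\xi$. The \emph{reduced} $\ell^2$-cohomology of $\Mod(S)$ is known to be concentrated in degree $\xi$ for every $S$, by work of Gromov and McMullen \cite{Gr1,McM}. That argument uses Hodge theory, and the one in \cite{AHHW} uses the rebuilding method of \cite{ABFG} to control $\ell^2$-Betti numbers. Neither is available for general $p$.

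Several of our tools have precedents. Moving between commuting twists along the curve complex is the device by which Duchin and Rafi \cite{DR} build paths far from a basepoint. The homotopy in \S\ref{sec:handle} does this for chains of all dimensions. Proposition \ref{prop:dec} is an analogue of the decomposition theorem of Davis, Dymara, Januszkiewicz and Okun for Coxeter groups \cite{DDJO}, and links enter it much as they do in \cite{JM}. Our quotients by null sequences are similar to the ultrapowers in \cite{BS}.

\section{Background}

Coefficients are complex, and we use the standard homological algebra of \cite{Br}. We fix $p$ and let $q$ be the conjugate exponent.

A simplex is a finite set of vertices, possibly empty, and $|\sigma|$ is its cardinality. We write $L-\sigma$ for the full subcomplex of $L$ on the vertices not in $\sigma$. By convention $\Lk(\emptyset)=L$ and $\rH_{-1}(\emptyset)=\C$.

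\subsection*{Homology and duality.}
Let $G$ be of type $FP_\infty$ and let $V=\ell^q(G)$. Tensoring a resolution by finitely generated projective modules with $V$ gives a complex of reflexive Banach spaces. It computes $H_*(G;V)$, and its dual computes $\Hp^*(G)$. The resulting topological vector spaces do not depend on the resolution. By Shapiro's lemma they do not change on passing to a subgroup of finite index. The Hahn--Banach and closed range theorems give the following.

\begin{lemma}\label{lem:dual}
We have $\Hpb^k(G)=0$ if and only if zero is dense in $H_k(G;V)$. The space $\Hp^k(G)$ is Hausdorff if and only if $H_{k-1}(G;V)$ is.
\end{lemma}

We write $\HH_*(G;B)$ for the hyperhomology of a complex $B$ of $G$-modules. If $G$ acts on a simplicial complex $L$, then $H_*^G(L;V)=\HH_*(G;C_*(L)\otimes V)$.

\subsection*{The convolution algebra.}
For a countable group $G$, let $R(G)$ be the set of functions $f$ on $G$ for which left convolution by $f$ extends to a bounded operator on both $\ell^p(G)$ and $\ell^q(G)$. With the larger of the two operator norms it is a Banach algebra, and $\C G\subset R(G)\subset\ell^q(G)$. It acts on $\ell^2(G)$ by interpolation. Transposition shows that $\check f(\gamma)=f(\gamma^{-1})$ defines an anti-automorphism of $R(G)$. If $Q<G$, then $R(Q)\subset R(G)$, and commuting subgroups give commuting subalgebras.

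\begin{lemma}\label{lem:alg}
Let $Q$ have a finite classifying space and cohomological dimension $m$. Suppose that $H_k(Q;R(Q))=0$ for $k<m$.
\begin{enumerate}
\item There is an algebra $\C Q\subset R_0\subset R(Q)$ of countable dimension, closed under $f\mapsto\check f$, such that $H_k(Q;M)=0$ for all $k<m$ and all $R_0$-modules $M$.
\item If $\chi(Q)\neq0$, then $H_m(Q;\ell^q(Q))\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finite free resolution. Then $F\otimes_QR(Q)$ is a complex of free right $R(Q)$-modules, exact below degree $m$. So there are matrices $s$ over $R(Q)$ with $\p s+s\p=1$ in those degrees. Let $R_0$ be generated by $Q$, the entries $f$ of these matrices, and the elements $\check f$. This proves (1).

If $H_m(Q;R(Q))$ were also zero, the complex would be contractible. All $\ell^2$-Betti numbers of $Q$ would then vanish, and so would $\chi(Q)$. Thus in (2) a projective resolution of length $m$ carries a nonzero $m$-cycle with coefficients in $R(Q)\subset\ell^q(Q)$.
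\end{proof}

\subsection*{Averages and spectral projections.}
Let $T\in G$ have infinite order, and put $A_N(T)=(T+\dots+T^N)/N$. These operators are contractions of $\ell^q(G)$. Testing on finitely supported functions gives
\begin{equation}\label{eq:mean}
A_N(T)v\to0\quad\text{for all }v\in\ell^q(G),\qquad\text{while}\qquad 1-A_N(T)\in(1-T)\,\C[T].
\end{equation}
Let $E^\ep(T)$ be the spectral projection of $T$ for the arc $\{e^{i\theta}:|\theta|\le\ep\}$, where $0<\ep<\pi$. It is convolution by $\sum_k\frac{\sin k\ep}{\pi k}T^k$. The discrete Hilbert transform is bounded on $\ell^s(\Z)$ for $1<s<\infty$ \cite{Ri}. Hence the norm of $E^\ep(T)$ on $\ell^s(G)$ has a bound depending only on $s$. In particular, $E^\ep(T)$ is an idempotent of $R(\langle T\rangle)$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
If $T_1^j$ and $T_2^j$ freely generate a free group for some $j\geq 1$, then $E^\ep(T_1)E^\ep(T_2)\to0$ in $R(G)$ as $\ep\to0$.
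\end{lemma}

\begin{proof}
By interpolation and the uniform bounds, it is enough to estimate the norm on $\ell^2$ of $G$. Put $a=T_1^j$ and $b=T_2^j$. On $\ell^2(\langle a,b\rangle)$, let $\Pi$ be restriction to the reduced words that begin with $a^{\pm1}$. This set of words has disjoint translates under the powers of $b$, and its complement has disjoint translates under the powers of $a$. So $A_N(b)^*\Pi$ and $A_N(a)(1-\Pi)$ have norm at most $N^{-1/2}$. It follows that $\|A_N(a)A_N(b)\|\le2N^{-1/2}$, also on $\ell^2(G)$. Since $\|E^\ep(T_i)(1-A_N(T_i^j))\|\le jN\ep$, we get
$$\|E^\ep(T_1)E^\ep(T_2)\|\le 2N^{-1/2}+2jN\ep .$$
Let $\ep\to0$ and then $N\to\infty$.
\end{proof}

\subsection*{The curve complex.}
Let $\CC(S)$ be the flag complex whose vertices are the essential, non-peripheral simple closed curves up to isotopy, with adjacency given by disjointness. We write $T_\alpha$ for the Dehn twist about $\alpha$. Twists about disjoint curves commute. If two curves intersect, the squares of their twists freely generate a free group. (Use \cite[Theorem 3.14]{FM}, or the action on homology if the curves meet once.)

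The twists about a simplex $\sigma$ are a basis of a free abelian group $\Z^\sigma$. A multitwist determines its curves, so $\Z^\sigma\cap\Z^\tau=\Z^{\sigma\cap\tau}$ \cite[Chapter 3]{FM}.

\begin{theorem}[\cite{Hv,H,HZ}; see also \cite{I}]\label{thm:harer}
Let $\Gamma<\Mod(S)$ be torsion-free and of finite index.
\begin{enumerate}
\item $\Gamma$ acts freely, properly and cocompactly on a contractible $2\xi$-manifold with corners $X$. The closed boundary faces $X_\alpha$ form a locally finite family, indexed equivariantly by the curves. A collection of faces has contractible intersection if the curves span a simplex, and empty intersection otherwise.
\item The only nonzero reduced homology group of $\CC(S)$ is $\rH_{r(S)-1}(\CC(S))$. The group $\Gamma$ is a duality group of dimension $2\xi-r(S)$ with this dualizing module.
\item $\chi(\Gamma)\ne0$.
\end{enumerate}
\end{theorem}

In genus zero, $\Mod(S)$ is itself torsion-free.

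\subsection*{The disk complex.}
A \emph{meridian} is a curve that bounds a disk in $W$. The \emph{disk complex} $\DD$ is the full subcomplex of $\CC(S)$ on the meridians. Twists about meridians lie in $G=\Mod(W)$, and $G$ is of type $FP_\infty$ \cite{Mc,PW}. If $g=0$, then $G=\Mod(S)$ and $\DD=\CC(S)$.

\begin{theorem}[{\cite{Mc,Gi}; see \cite[\S3.6]{RSVW}}]\label{thm:disk}
If $g\ge1$, then $\DD$ is contractible, for any number of marked points.
\end{theorem}

A simplex $\sigma$ of $\DD$ cuts $W$ into handlebodies, on which we treat the scars as marked points. Let $c(\sigma)$ be the sum of their genera, and call $\sigma$ \emph{simple} if $c(\sigma)=0$. The link of $\sigma$ is the join of the disk complexes of the pieces. It is therefore contractible unless $\sigma$ is simple.

Suppose that $\sigma$ is simple, and put $m=\xi-|\sigma|$. The boundary twists of a planar surface split off as a direct factor of its pure mapping class group \cite[\S9.3]{FM}. So the stabilizer $G_\sigma$ has a subgroup of finite index
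$$\Z^\sigma\times Q_\sigma,$$
where $Q_\sigma$ is the product of the mapping class groups of the punctured spheres that make up $S\setminus\sigma$. By Theorem \ref{thm:harer}, the only reduced homology of $\Lk(\sigma)$ is $\St_\sigma=\rH_{m-1}(\Lk(\sigma))$, and $Q_\sigma$ is a duality group of dimension $m$ with dualizing module $\St_\sigma$. The dual of a finite projective resolution of $\C$ of length $m$ is then a resolution of $\St_\sigma$. Hence, for every $Q_\sigma$-module $M$,
\begin{equation}\label{eq:inv}
\Ext^a_{Q_\sigma}(\St_\sigma,M)\cong H_{m-a}(Q_\sigma;M).
\end{equation}

\section{Right-Angled Artin Groups}

Let $L$ be a flag complex. The group $A_L$ has a generator for each vertex, and adjacent generators commute.

\begin{definition}
A \emph{commuting system} on $L$ in a group $G$ assigns to each vertex $\alpha$ an element $T_\alpha\in G$ of infinite order. For $\alpha\ne\beta$, we require that $T_\alpha$ and $T_\beta$ commute if the vertices are adjacent, and that otherwise some powers $T_\alpha^j,T_\beta^j$ freely generate a free group.
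\end{definition}

Fix such a system. Write $R=R(G)$ and $t_\alpha=1-T_\alpha$. A simplex as a subscript on an operator denotes a product, as in $t_\sigma=\prod_{\alpha\in\sigma}t_\alpha$. Every $R$-module $M$ is an $A_L$-module, and the Salvetti complex computes $H_*(A_L;M)$ from
$$\Lambda_k(L;M)=\bigoplus_{|\rho|=k}Me_\rho,\qquad \p=\sum_\alpha t_\alpha\iota_\alpha .$$
Here $\rho$ runs over the simplices of $L$, the symbol $e_\rho$ is the exterior product of the vertices of $\rho$, and $\iota_\alpha$ is contraction with $\alpha$. For a simplex $\sigma$ and a $\Z^\sigma$-module $M'$, let $\Lambda^\sigma(L;M')$ be the complex $\bigoplus_\rho M'e_\rho$ with differential
$$\sum_{\alpha\in\sigma}t_\alpha\iota_\alpha+\sum_{\alpha\notin\sigma}\iota_\alpha .$$

\subsection*{Decomposing the chain complex.}

\begin{prop}\label{prop:dec}
Let $K$ be a finite full subcomplex of $L$ and let $M$ be an $R$-module. There are $\Z^\sigma$-modules $M_\sigma$ and an isomorphism of complexes
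$$\Lambda(K;M)\cong\bigoplus_{\sigma\in K}\Lambda^\sigma(K;M_\sigma)$$
that preserves the $e_\rho$-component for every $\rho$. The sum includes $\sigma=\emptyset$. If $M=\ell^q(G)$, then each $M_\sigma$ is a Banach quotient of a closed $\Z^\sigma$-invariant subspace of $M$, and the isomorphism is bounded.
\end{prop}

\begin{proof}
For a small $\ep$ to be chosen, and for each vertex $\alpha$ of $K$, put
$$E_\alpha=E^\ep(T_\alpha),\qquad b_\alpha=1-E_\alpha T_\alpha,\qquad u_\alpha=E_\alpha+(1-E_\alpha)t_\alpha .$$
Then $t_\alpha=b_\alpha u_\alpha$. The element $u_\alpha$ has inverse $E_\alpha+(1-E_\alpha)\psi(T_\alpha)$, where $\psi$ is a smooth function on the circle equal to $(1-z)^{-1}$ off the arc. So $xe_\rho\mapsto u_\rho xe_\rho$ identifies $\Lambda(K;M)$ with the complex whose differential is $\sum b_\alpha\iota_\alpha$. We work with the latter.

Define
$$M_\sigma=E_\sigma M\Big/\sum_{\sigma\subsetneq\sigma'\in K}E_{\sigma'}M,\qquad
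\Phi_\rho\colon M\to\bigoplus_\sigma M_\sigma,\quad \Phi_\rho(x)=\big([E_\sigma b_{\rho\setminus\sigma}\,x]\big)_\sigma .$$
Let $\alpha\in\rho$. The $\sigma$-component of $\Phi_{\rho\setminus\alpha}(b_\alpha x)$ equals that of $\Phi_\rho(x)$ if $\alpha\notin\sigma$. If $\alpha\in\sigma$, it is $t_\alpha$ times that component, because $E_\alpha b_\alpha=E_\alpha t_\alpha$. Thus the maps $\Phi_\rho$ form a chain map. It remains to make them bijective.

Let $J^\sigma$ be the complex of projective right $R$-modules with
$$J^\sigma_i=\bigoplus_{\sigma\subset\sigma'\in K,\ |\sigma'\setminus\sigma|=i}E_{\sigma'}R .$$
Its differential is the augmented simplicial boundary of $\Lk_K(\sigma)$, with inclusions on the coefficients. Put $J=\bigoplus_\sigma J^\sigma$. The formula for $\Phi_\rho$ defines a chain map $R\to J$, with $R$ in degree zero. Tensoring this map with $M$ and taking $H_0$ gives $\Phi_\rho$. So it is enough to show that its mapping cone is contractible.

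Choose $\ep_\nu\to0$. Let $R'$ be the algebra of bounded sequences in $R$ modulo null sequences. The same formulas define a cone over $R'$. By Lemma \ref{lem:orth}, $E_\alpha E_\beta=0$ in $R'$ for distinct non-adjacent vertices. Hence all the $E_\alpha$ commute in $R'$. Since $K$ is flag, the elements
$$\pi_\tau=E_\tau\prod_{\alpha\notin\tau}(1-E_\alpha),\qquad\tau\in K,$$
are orthogonal idempotents with sum $1$, and $E_\sigma=\sum_{\tau\supset\sigma}\pi_\tau$.

Over $R'$, the complex $J^\sigma$ is therefore the sum over $\tau\supset\sigma$ of the augmented chain complexes of the simplices $\tau\setminus\sigma$, with coefficients $\pi_\tau R'$. Its only homology is $\pi_\sigma R'$, in degree zero. Also $\pi_\sigma b_{\rho\setminus\sigma}=\pi_\sigma$. Our chain map thus induces the isomorphism $R'\to\bigoplus_\sigma\pi_\sigma R'$. Its cone is a bounded exact complex of projectives, so it has a contraction.

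Lift this contraction to a bounded sequence $s_\nu$ of maps on the cones over $R$. The chain maps $\p s_\nu+s_\nu\p$ differ from the identity by matrices whose norms tend to zero. For large $\nu$ they are invertible, and a complex with a null-homotopic automorphism is contractible. There are finitely many $\rho$, so one $\ep_\nu$ works for all of them.

Finally, $H_0(J^\sigma)$ is a summand of $R$, hence projective. Therefore $\sum_{\sigma'\supsetneq\sigma}E_{\sigma'}R=eR$ for an idempotent $e$. If $M=\ell^q(G)$, then $eM$ is closed, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Apply the proposition with $K=L$, $G=A_L$ and $M=\ell^q(G)$. There are bounded chain maps
$$\Lambda^\sigma_*(L;M_\sigma)\ \rightleftarrows\ \widetilde C_{*-1}(L)\otimes M_\sigma$$
which multiply the $e_\rho$-component by $t_{\sigma\cap\rho}$ and by $t_{\sigma\setminus\rho}$, respectively. Both composites are $t_\sigma$.

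Suppose $\rH_{k-1}(L)=0$. Then $t_\sigma z$ is a boundary for every $k$-cycle $z$ of $\Lambda^\sigma$. By \eqref{eq:mean}, $z$ is the limit of the boundaries $\prod_{\alpha\in\sigma}(1-A_N(T_\alpha))z$.

Suppose instead that $\rH_{k-1}(L)\ne0$, and choose $\sigma$ with $M_\sigma\ne0$. By \eqref{eq:mean}, $t_\sigma$ is injective on $M_\sigma$. So $H_k(\Lambda^\sigma)$ has a nonzero continuous map to the Hausdorff space $\rH_{k-1}(L)\otimes M_\sigma$. In both cases Lemma \ref{lem:dual} finishes the proof.
\end{proof}

\subsection*{A vanishing criterion.}
Call $L$ \emph{$r$-robust} if, for all simplices $\tau\subset\sigma$,
$$\rH_i(\Lk(\tau)-\sigma)=0\qquad\text{for } i<r-|\tau|-1 .$$

\begin{theorem}\label{thm:crit}
Let $G$ act on a finite-dimensional $r$-robust flag complex $L$. Suppose that $L$ carries a commuting system in $G$ with $\gamma T_\alpha\gamma^{-1}=T_{\gamma\alpha}$ for all $\gamma\in G$. Then $H_k(G;M)=0$ for all $k<r$ and all $R(G)$-modules $M$.
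\end{theorem}

\begin{proof}
The map $A_L\to G$ extends to a retraction $A_L\rtimes G\to G$. So $H_k(G;M)$ is a summand of $H_k(A_L\rtimes G;M)$. By the Hochschild--Serre spectral sequence, it suffices to prove that $H_k(A_L;M)=0$ for $k<r$.

First we show that every finite full subcomplex $K$ lies in a finite full subcomplex $K^+$ such that
\begin{equation}\label{eq:kill}
\rH_i(\Lk_K(\tau)-\sigma)\longrightarrow\rH_i(\Lk_{K^+}(\tau)-\sigma)\quad\text{is zero}
\end{equation}
for all $\sigma\in L$, all $\tau\subset\sigma\cap K$ and all $i<r-|\tau|-1$. For a single $\sigma$, robustness provides such a complex. It also works for every simplex that meets it in the same vertices as $\sigma$. This is an open condition in the product topology on sets of vertices. Since $L$ is finite-dimensional, its simplices form a compact set in that topology. Take a finite subcover and let $K^+$ be spanned by the corresponding complexes.

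A given $k$-cycle lies in $\Lambda(K_0;M)$ for some finite full $K_0$. Put $K_{j+1}=K_j^+$ and apply Proposition \ref{prop:dec} to $K_{k+1}$. The isomorphism restricts to each $K_j$. So we need only show that every $k$-cycle of $\Lambda^\sigma(K_0;M_\sigma)$ bounds in $\Lambda^\sigma(K_{k+1};M_\sigma)$.

Filter $\Lambda^\sigma(K_j;M_\sigma)$ by the condition $|\rho\cap\sigma|\le a$. The $a$-th quotient is
$$\bigoplus_{\tau\subset\sigma\cap K_j,\ |\tau|=a}\widetilde C_{*-a-1}(\Lk_{K_j}(\tau)-\sigma)\otimes M_\sigma .$$
By \eqref{eq:kill}, a $k$-cycle of filtration $a$ over $K_j$ is homologous over $K_{j+1}$ to one of filtration $a-1$. Starting from $a=k$, we reach the zero cycle in $k+1$ steps.
\end{proof}

\section{The Mapping Class Group}

Dehn twists form an equivariant commuting system on $\CC(S)$. To use Theorem \ref{thm:crit}, we must show that deleting a multicurve creates no homology in low degrees.

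\subsection*{Deleting a multicurve.}
For $\sigma=\emptyset$, the next lemma is the familiar consequence of Lefschetz duality and the virtual cohomological dimension (compare \cite{I,PW}). We give a relative form of that argument.

\begin{lemma}\label{lem:delete}
For every simplex $\sigma$ of $\CC(S)$, we have $\rH_i(\CC(S)-\sigma)=0$ for $i<r(S)-1$.
\end{lemma}

\begin{proof}
Assume $\sigma\neq\emptyset$. Take $\Gamma$ and $X$ from Theorem \ref{thm:harer}, and put $v=2\xi-r(S)$. Give $X$ an invariant path metric and an invariant triangulation in which the faces are subcomplexes. Let
$$Y=\bigcup_{\alpha\in\sigma}X_\alpha,\qquad Y'=\bigcup_{\alpha\notin\sigma}X_\alpha .$$
These are topological submanifolds of $\p X$ that cover it and meet in their common boundary. By the nerve lemma, $Y'\simeq\CC(S)-\sigma$. Lefschetz duality gives
$$\rH_i(Y')\cong H_{i+1}(X,Y')\cong H_c^{2\xi-i-1}(X,Y).$$
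So we must show that $H^j_c(X,Y)=0$ for $j>v$.

The space $X$ is uniformly contractible, by cocompactness. So is $Y$, in the restricted metric. Indeed, fix a radius $a$ and a vertex $x\in Y$, and let $\rho\subset\sigma$ consist of the curves whose faces meet the ball $B_a(x)$. Then $Y\cap B_a(x)$ lies in $\bigcup_{\alpha\in\rho}X_\alpha$, which is contractible by the nerve lemma. Up to the action of $\Gamma$ there are finitely many such pairs $(x,\rho)$. Hence $Y\cap B_a(x)$ contracts in $Y$ within a radius depending only on $a$.

Since $\Gamma$ has cohomological dimension $v$, there is an equivariant chain map $f$ of $C_*(X)$ that is zero above degree $v$, and an equivariant $h$ with $1-f=\p h+h\p$. Both maps have bounded displacement. Choose a subcomplex $Y^+\supset Y$, within bounded distance of $Y$, that supports $f(C_*(Y))$ and $h(C_*(Y))$.

Send each vertex of $Y^+$ to a nearest vertex of $Y$, and fix the other vertices. By uniform contractibility, this extends over the skeleta to a chain map $\pi$ of bounded displacement that is the identity on $C_*(Y)$ and carries $C_*(Y^+)$ into $C_*(Y)$. In the same way we find $h'$ of bounded displacement, zero on $C_*(Y)$, with $1-\pi=\p h'+h'\p$. Then
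$$1-\pi f=\p(h'+\pi h)+(h'+\pi h)\p ,$$
and $h'+\pi h$ preserves $C_*(Y)$. A compactly supported cocycle $w$ of $(X,Y)$ in degree $j>v$ is therefore the coboundary of the compactly supported relative cochain $w\circ(h'+\pi h)$.
\end{proof}

\begin{lemma}\label{lem:robust}
The complex $\CC(S)$ is $r(S)$-robust.
\end{lemma}

\begin{proof}
The case $\tau=\emptyset$ is Lemma \ref{lem:delete}. Otherwise, $\Lk(\tau)-\sigma$ is the join of the complexes $\CC(S_j)-\sigma$ over the components $S_j$ of $S\setminus\tau$. By Lemma \ref{lem:delete}, its reduced homology vanishes below degree $\sum r(S_j)-1$. We need $|\tau|+\sum r(S_j)\ge r(S)$.

Let $b$ be the first Betti number of the graph dual to $\tau$, and let $w$ be the number of nonplanar components. We have $r(S_j)=|\chi(S_j)|-1$ if $S_j$ is planar, and $r(S_j)=|\chi(S_j)|$ otherwise. Hence
$$|\tau|+\sum r(S_j)=|\chi(S)|-1+b+w .$$
This is enough if $g=0$. If $g\ge1$, then $b+w\ge1$, which is enough if $n\ge1$. If $n=0$, we need $b+w\ge2$. When $w=0$ we have $b=g\ge2$. When $b=0$ the graph is a tree, and each of its leaves is nonplanar. In the remaining case both $b$ and $w$ are positive.
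\end{proof}

\subsection*{Vanishing in low degrees.}
Theorem \ref{thm:crit} and Lemma \ref{lem:robust} give
\begin{equation}\label{eq:mcg}
H_k(\Mod(S);M)=0\quad\text{for all $k<r(S)$ and all $R(\Mod(S))$-modules $M$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows from \eqref{eq:mcg} and Lemma \ref{lem:dual}. If $g\le1$ or $(g,n)=(2,0)$, then $r(S)=\xi$, and this is also the cohomological dimension of $\Gamma$. So only degree $\xi$ can contribute. The module $R(\Mod(S))$ is induced from $R(\Gamma)$, so $H_k(\Gamma;R(\Gamma))=0$ for $k<\xi$. Lemma \ref{lem:alg}(2) shows that $H_\xi(\Gamma;\ell^q(\Gamma))\ne0$. This space is Hausdorff because $\xi$ is the top degree, and Lemma \ref{lem:dual} applies again.
\end{proof}

For the handlebody group we need the genus zero case in the following form.

\begin{cor}\label{cor:planar}
Let $\sigma$ be a simple simplex of $\DD$, and let $m=\xi-|\sigma|$. There is an algebra $\C Q_\sigma\subset R_\sigma\subset R(Q_\sigma)$ of countable dimension, closed under $f\mapsto\check f$, such that every $R_\sigma$-module $M$ satisfies
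$$H_a(Q_\sigma;M)=0\ \text{ for }a<m,\qquad \Ext^a_{Q_\sigma}(\St_\sigma,M)=0\ \text{ for }a>0 .$$
\end{cor}

\begin{proof}
If $M$ is an $R(Q\times Q')$-module, then $H_*(Q;M)$ is an $R(Q')$-module. So the vanishing ranges in \eqref{eq:mcg} add under products, by the Hochschild--Serre spectral sequence. This gives $H_a(Q_\sigma;R(Q_\sigma))=0$ for $a<m$. Now use Lemma \ref{lem:alg}(1) and \eqref{eq:inv}.
\end{proof}

\section{The Handlebody Group}\label{sec:handle}

In this section $G=\Mod(W)$ and $V=\ell^q(G)$, and links are taken in $\DD$. We allow $g=0$ until the end of the proof of Proposition \ref{prop:small}.

We first replace $\DD$ by a complex whose stabilizers are twist groups. Let $\Omega$ be the disjoint union of the $G$-sets $G/\Z^\sigma$ over the nonempty simplices $\sigma$. The stabilizer of a tuple of points of $\Omega$ is $\Z^\tau$ for a unique, possibly empty, simplex $\tau$. We call $\tau$ the \emph{type} of the tuple.

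For $\sigma\ne\emptyset$, let $B(\sigma)$ be the chain complex spanned by the tuples fixed by $\Z^\sigma$, with the usual alternating boundary. It is the complex of all tuples in a nonempty set, so it resolves $\C$. Put
$$B=\sum_{\sigma\neq\emptyset}B(\sigma),\qquad B'(\sigma)=\sum_{\tau\supsetneq\sigma}B(\tau),\qquad \overline B(\sigma)=B(\sigma)/B'(\sigma).$$
The tuples of type $\sigma$ are a basis of $\overline B(\sigma)$, and $\overline G_\sigma=G_\sigma/\Z^\sigma$ permutes them freely. Filtering $B$ by the size of the type gives a finite filtration whose quotients are sums of complexes induced from the $\overline B(\sigma)$.

The intersection of a collection of the subcomplexes $B(\alpha)$ is $B(\sigma)$ if the vertices span a simplex $\sigma$, and is zero otherwise. The Mayer--Vietoris double complex therefore links $B$ to $C_*(\DD)$ by equivariant quasi-isomorphisms that respect augmentations. It links $B'(\sigma)$ to $C_*(\Lk(\sigma))$ in the same way. Consequently,
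\begin{equation}\label{eq:strata}
H_j(\overline B(\sigma))=\begin{cases}\St_\sigma,&\text{if $\sigma$ is simple and $j=\xi-|\sigma|$},\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection*{Constructing a homotopy for the reduced vanishing.}

\begin{prop}\label{prop:small}
The image of $H_k^G(\DD;V)\to H_k(G;V)$ lies in the closure of zero, for every $k$.
\end{prop}

When $g\ge1$ this map is onto, by Theorem \ref{thm:disk}. So the proposition and Lemma \ref{lem:dual} prove the first assertion of Theorem \ref{A}.

\begin{proof}
Let $V^\sharp$ be the space of all sequences in $V$, bounded or not, modulo those that tend to zero. Constant sequences give a map $i\colon V\to V^\sharp$. Compute homology with a resolution by finitely generated free modules. Then a cycle is a limit of boundaries exactly when $i$ carries it to a boundary.

Any class of $H_k^G(\DD;V)=\HH_k(G;B\otimes V)$ comes from $\HH_k(G;B\otimes V_0)$ for some subspace $V_0\subset V$ of countable dimension. We may take $V_0$ invariant under $G$ and under all the algebras $R_\sigma$. We must show that
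\begin{equation}\label{eq:goal}
\HH_*(G;B\otimes V_0)\longrightarrow H_*(G;V_0)\xrightarrow{\ i_*\ }H_*(G;V^\sharp)\quad\text{is zero.}
\end{equation}

Let $U=\Hom_\C(V_0,V^\sharp)$, with $G$ acting by postcomposition. Write $\Delta(G)$ for the standard resolution, spanned by tuples $x$ of elements of $G$, and put
$$\UU=\big(\Delta(G)\otimes U\big)_G .$$
This complex has a second action of $G$, given by
\begin{equation}\label{eq:action}
\gamma\cdot[x\otimes\phi]=[x\gamma^{-1}\otimes\phi\gamma^{-1}]=[\gamma x\gamma^{-1}\otimes\gamma\phi\gamma^{-1}].
\end{equation}
The $0$-chain $[1\otimes i]$ is invariant. Multiplying it by the augmentation of $B$ defines an equivariant chain map $\kappa\colon B\to\UU$.

It is enough to show that $\kappa$ is equivariantly null-homotopic. To see this, note that evaluation is an equivariant map $\UU\otimes V_0\to(\Delta(G)\otimes V^\sharp)_G$, where $G$ acts on the target by $x\mapsto x\gamma^{-1}$. The hyperhomology of the target is $H_*(G\times G;V^\sharp)$, with only the first factor acting on $V^\sharp$. The composite
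$$H_*(G;V_0)\xrightarrow{[1\otimes i]}\HH_*(G;\UU\otimes V_0)\longrightarrow H_*(G\times G;V^\sharp)$$
is induced by $i$ and the diagonal $G\to G\times G$. Projecting to the first factor turns it into $i_*$. Thus the map in \eqref{eq:goal} factors through $\kappa\otimes1$.

We will build the null-homotopy inside prescribed subcomplexes. For $\sigma\ne\emptyset$, let $G^0_\sigma$ be the subgroup fixing each curve of $\sigma$. It centralizes $\Z^\sigma$. Let $U_\sigma\subset U$ consist of the maps induced by sequences $(\phi_\nu)$ of $\Z^\sigma$-equivariant linear maps $V_0\to V$. Put
$$\UU_\sigma=\big(\Delta(G^0_\sigma)\otimes U_\sigma\big)_{G^0_\sigma}.$$
Normalizing the first entry of each tuple to be $1$ shows that this is a subcomplex of $\UU$. We have $\gamma\cdot\UU_\sigma=\UU_{\gamma\sigma}$, and $\UU_\tau\subset\UU_\sigma$ for $\tau\supset\sigma$. Every $\UU_\sigma$ contains the image of $\kappa$. The last expression in \eqref{eq:action} shows that $\Z^\sigma$ acts trivially on $\UU_\sigma$, so this is a complex of $\overline G_\sigma$-modules.

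\begin{claim}
Every $\overline G_\sigma$-equivariant chain map $\overline B(\sigma)\to\UU_\sigma$ is equivariantly null-homotopic.
\end{claim}

The source is free. So the successive obstructions to making such a map vanish in degrees $j=0,1,2,\dots$ lie in
$$O_j=H^j\Big(\Hom_{\overline G_\sigma}\big(\overline B(\sigma),H_j(\UU_\sigma)\big)\Big).$$
These groups are zero if $\sigma$ is not simple, by \eqref{eq:strata}. Suppose $\sigma$ is simple, and let $m=\xi-|\sigma|$. By \eqref{eq:strata} and transfer, $O_j$ embeds in
$$\Ext^{j-m}_{Q_\sigma}\big(\St_\sigma,H_j(\UU_\sigma)\big).$$
In particular $O_j=0$ for $j<m$.

Next let $j>m$. For $\gamma\in Q_\sigma$, the map $x\mapsto x\gamma^{-1}$ of the resolution $\Delta(G_\sigma^0)$ is homotopic to the identity, equivariantly for left translation. So $\gamma$ acts on $H_j(\UU_\sigma)=H_j(G^0_\sigma;U_\sigma)$ through the coefficient map $\phi\mapsto\phi\gamma^{-1}$. The algebra $R_\sigma$ preserves $V_0$ and commutes with $\Z^\sigma$. Hence this action extends to $R_\sigma$ by $f\cdot\phi=\phi\circ\check f$. Corollary \ref{cor:planar} gives $O_j=0$.

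For $j=m$ we use the averages. Fix $\alpha\in\sigma$ and a spanning sequence $v_1,v_2,\dots$ of $V_0$. Let $(\phi_\nu)$ represent an element of $U_\sigma$. By \eqref{eq:mean}, we can choose $N_\nu$ so large that
$$\|A_{N_\nu}(T_\alpha)\,\phi_\nu(v_l)\|\le1/\nu\qquad\text{for } l\le\nu .$$
The sequence $(1-A_{N_\nu}(T_\alpha))\phi_\nu$ represents the same element, and it is $t_\alpha$ times a sequence of $\Z^\sigma$-equivariant maps. Thus $H_0(\Z^\sigma;U_\sigma)=0$. Each $H_b(\Z^\sigma;U_\sigma)$ is an $R_\sigma$-module by postcomposition. By Corollary \ref{cor:planar},
$$H_a\big(Q_\sigma;H_b(\Z^\sigma;U_\sigma)\big)=0\qquad\text{if $a<m$ or $b=0$}.$$
It follows that $H_m(\Z^\sigma\times Q_\sigma;U_\sigma)=0$. By transfer $H_m(\UU_\sigma)=0$, and so $O_m=0$. This proves the claim.

We now construct an equivariant $h\colon B\to\UU$ with $\p h+h\p=\kappa$ and $h(B(\sigma))\subset\UU_\sigma$, by downward induction on $|\sigma|$. Take one $\sigma$ from each orbit of the current size. The map $h$ is already defined on $B'(\sigma)$, where it takes values in $\UU_\sigma$. Extend it by zero on the tuples of type $\sigma$. Then $\kappa-\p h-h\p$ descends to a $\overline G_\sigma$-equivariant chain map $\overline B(\sigma)\to\UU_\sigma$. Add to $h$ the null-homotopy given by the claim, and extend over the orbit of $\sigma$ by equivariance. This completes the induction and proves \eqref{eq:goal}.
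\end{proof}

\subsection*{Vanishing outside the interval.}
From now on $g\ge1$. The interval in Theorem \ref{A} is $\xi-g<k\le\xi$.

We begin with $k>\xi$. Since $B$ resolves $\C$, its filtration and \eqref{eq:strata} reduce the vanishing of $\Hp^k(G)$ to that of
$$\Ext_{G_\sigma}^{k-m}\big(\St_\sigma,\ell^p(G)\big)$$
for simple $\sigma$, where $m=\xi-|\sigma|$. By transfer we may replace $G_\sigma$ with $\Z^\sigma\times Q_\sigma$. The resulting spectral sequence has terms
$$\Ext^a_{Q_\sigma}\big(\St_\sigma,H^b(\Z^\sigma;\ell^p(G))\big),\qquad a+b=k-m>|\sigma| .$$
The coefficients are $R_\sigma$-modules, so the terms with $a>0$ vanish by Corollary \ref{cor:planar}. The term with $a=0$ has $b>|\sigma|$ and vanishes too. Thus $\Hp^k(G)=0$ for $k>\xi$.

For low degrees we use Theorem \ref{thm:crit}.

\begin{lemma}
The complex $\DD$ is $(\xi-g)$-robust.
\end{lemma}

\begin{proof}
For $\tau\subset\sigma$, write $D(\tau,\sigma)=\Lk(\tau)-\sigma$. Let $\alpha\in\sigma\setminus\tau$. The complex $D(\tau,\sigma\setminus\alpha)$ is obtained from $D(\tau,\sigma)$ by coning off $D(\tau\cup\alpha,\sigma)$. This gives an exact sequence
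\begin{equation}\label{eq:cone}
\rH_i\big(D(\tau\cup\alpha,\sigma)\big)\to\rH_i\big(D(\tau,\sigma)\big)\to\rH_i\big(D(\tau,\sigma\setminus\alpha)\big).
\end{equation}
If $\sigma$ is not simple, then all its faces have contractible links. Induction on $|\sigma\setminus\tau|$ using \eqref{eq:cone} shows that $D(\tau,\sigma)$ is acyclic in this case.

We now show, again by induction on $|\sigma\setminus\tau|$, that
$$\rH_i(D(\tau,\sigma))=0\qquad\text{for }i<\xi-c(\tau)-|\tau|-1 .$$
This is enough, because $c(\tau)\le g$. We may assume that $\sigma$ is simple. If $\tau$ is simple, its link is a join of curve complexes of punctured spheres, and Lemma \ref{lem:delete} gives the statement. Otherwise some $\alpha\in\sigma\setminus\tau$ is nonseparating in its component of $S\setminus\tau$, since separating curves alone cannot lower the total genus. Then $c(\tau\cup\alpha)=c(\tau)-1$, and both ends of \eqref{eq:cone} vanish in the stated range.
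\end{proof}

Therefore $H_k(G;V)=0$ for $k<\xi-g$. By Lemma \ref{lem:dual}, $\Hp^k(G)$ is Hausdorff for $k\le\xi-g$. Its reduction is zero, so it vanishes.

\subsection*{Classes realizing the interval.}
It remains to show that
\begin{equation}\label{eq:last}
H_{m+j}(G;V)\ne0\qquad\text{for }0\le j<g,\quad\text{where }m=\xi-g .
\end{equation}
Indeed, zero is dense in these spaces, so they are then not Hausdorff, and Lemma \ref{lem:dual} gives $\Hp^{m+j+1}(G)\ne0$. The classes come from the following standard fact about Euclidean space.

\begin{lemma}\label{lem:flat}
For $0\le j<g$, we have $H_j(\Z^g;\ell^q(\Z^g))\ne0$.
\end{lemma}

\begin{proof}
On $\mathbb R^g$, choose a $j$-form $\psi$ and a $(j+1)$-vector field $\varphi$, both smooth and compactly supported, with $\int\langle d\psi,\varphi\rangle\ne0$. Sampling $\varphi(x/N)$ and $N\psi(x/N)$ on $\Z^g$ gives cubical chains $y_N$ and cochains $w_N$. For large $N$ and some $\eta>0$,
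$$\|\p y_N\|_q=O(N^{g/q-1}),\qquad\|\delta w_N\|_p=O(N^{g/p}),\qquad|\langle\delta w_N,y_N\rangle|\ge\eta N^g .$$
Since $\delta w_N$ kills cycles, the distance from $y_N$ to the cycles is at least a constant times $N^{g/q}$. So the boundary map into degree $j$ does not have closed range.
\end{proof}

Let $\sigma$ consist of $g$ meridians that cut $W$ into a single ball. Put $Q=Q_\sigma$ and $P=\Z^\sigma\times Q$. Then $Q$ is the mapping class group of a sphere with $2g+n$ punctures. Its dimension is $m$, and its curve complex is $\Lk(\sigma)$.

Let $B^s\subset B$ be spanned by the tuples of simple type. This is a subcomplex, and by \eqref{eq:strata} it still resolves $\C$. No proper face of $\sigma$ is simple, so $B^s$ maps onto the complex induced from $\overline B(\sigma)$. Using Shapiro's lemma, together with the inclusion $\ell^q(G_\sigma)\to V$ and the restriction $V\to\ell^q(G_\sigma)$, we obtain maps
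\begin{equation}\label{eq:through}
\HH_*\big(P;B(\sigma)\otimes\ell^q(P)\big)\longrightarrow H_*(G;V)\longrightarrow\HH_*\big(P;\overline B(\sigma)\otimes\ell^q(P)\big).
\end{equation}
Their composite is induced by the quotient map $B(\sigma)\to\overline B(\sigma)$. We show that it is nonzero in the required degrees.

Let $F$ be a finite projective resolution of $\C$ over $\C Q$ of length $m$. Let $F'$ be the dual resolution of $\St_\sigma$, placed in degrees $m,\dots,2m$. By \eqref{eq:strata}, the quotient map is represented over $\C Q$ by a chain map $\theta\colon F\to F'$. Consider
$$\theta_*\colon H_m\big(F\otimes_Q\ell^q(Q)\big)\longrightarrow H_m\big(F'\otimes_Q\ell^q(Q)\big)=H^m_{(q)}(Q).$$
The source is Hausdorff because $m$ is the top degree, and it is nonzero by Lemma \ref{lem:alg}(2). The kernel of $\theta_*$ is the image of $H_m^Q(\Lk(\sigma);\ell^q(Q))$. This image is zero by the genus zero case of Proposition \ref{prop:small}. The target is Hausdorff by Theorem \ref{B}, with exponent $q$. So there are an $m$-cycle $z$, and a bounded functional $\lambda$ on $F'_m\otimes_Q\ell^q(Q)$ that kills boundaries, with $\lambda(\theta z)=1$.

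The group $\Z^\sigma$ acts trivially on $B(\sigma)$. Hence the composite \eqref{eq:through} is induced by
$$\theta\otimes1\colon\ F\otimes_Q\Lambda\big(\sigma;\ell^q(P)\big)\longrightarrow F'\otimes_Q\Lambda\big(\sigma;\ell^q(P)\big),$$
where $\Lambda(\sigma;\cdot)$ is the Koszul complex of $\Z^\sigma\cong\Z^g$. Write $\ell^q(P)=\ell^q(\Z^\sigma;\ell^q(Q))$. Tensoring with $z$ is a chain map from $\Lambda(\sigma;\ell^q(\Z^\sigma))$, shifted by $m$, to the source. Applying $\lambda$ at each point of $\Z^\sigma$ is a chain map from the target back to that shifted complex. The composite of the three maps is the identity. Therefore
$$H_j\big(\Z^g;\ell^q(\Z^g)\big)\ \text{ embeds in }\ H_{m+j}(G;V).$$
Lemma \ref{lem:flat} now gives \eqref{eq:last}, and Theorem \ref{A} is proved. \qed

\small
\begin{thebibliography}{AHHW}
\itemsep=0pt

\bibitem[ABFG]{ABFG}
{\sc M.\ Abert, N.\ Bergeron, M.\ Fraczyk, D.\ Gaboriau}, On homology torsion growth, J.\ Eur.\ Math.\ Soc.\ 27:6 (2025), 2293--2357.

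\bibitem[AHHW]{AHHW}
{\sc N.\ Andrew, S.\ Hensel, S.\ Hughes, R.D.\ Wade}, Problems on handlebody groups, arXiv:2502.21177.

\bibitem[BBBS]{BBBS}
{\sc Sa.\ Bader, Sh.\ Bader, U.\ Bader, R.\ Sauer}, Fixed point properties and cohomology of Banach representations of arithmetic groups, arXiv:2609.24951.

\bibitem[BS]{BS}
{\sc U.\ Bader, R.\ Sauer}, Higher Kazhdan property and unitary cohomology of arithmetic groups, arXiv:2308.06517.

\bibitem[Br]{Br}
{\sc K.S.\ Brown}, Cohomology of Groups, Graduate Texts in Mathematics 87, Springer (1982).

\bibitem[DDJO]{DDJO}
{\sc M.W.\ Davis, J.\ Dymara, T.\ Januszkiewicz, B.\ Okun}, Weighted $L^2$-cohomology of Coxeter groups, Geom.\ Topol.\ 11 (2007), 47--138.

\bibitem[DL]{DL}
{\sc M.W.\ Davis, I.J.\ Leary}, The $\ell^2$-cohomology of Artin groups, J.\ London Math.\ Soc.\ 68 (2003), 493--510.

\bibitem[DR]{DR}
{\sc M.\ Duchin, K.\ Rafi}, Divergence of geodesics in Teichm\"uller space and the mapping class group, Geom.\ Funct.\ Anal.\ 19 (2009), 722--742.

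\bibitem[FM]{FM}
{\sc B.\ Farb, D.\ Margalit}, A Primer on Mapping Class Groups, Princeton University Press (2012).

\bibitem[Gi]{Gi}
{\sc J.\ Giansiracusa}, The framed little 2-discs operad and diffeomorphisms of handlebodies, J.\ Topol.\ 4 (2011), 919--941.

\bibitem[Gr1]{Gr1}
{\sc M.\ Gromov}, K\"ahler hyperbolicity and $L_2$-Hodge theory, J.\ Differential Geom.\ 33 (1991), 263--292.

\bibitem[Gr2]{Gr2}
{\sc M.\ Gromov}, Asymptotic Invariants of Infinite Groups, LMS Lecture Note Ser.\ 182, Cambridge University Press (1993).

\bibitem[H]{H}
{\sc J.L.\ Harer}, The virtual cohomological dimension of the mapping class group of an orientable surface, Invent.\ Math.\ 84 (1986), 157--176.

\bibitem[HZ]{HZ}
{\sc J.\ Harer, D.\ Zagier}, The Euler characteristic of the moduli space of curves, Invent.\ Math.\ 85 (1986), 457--485.

\bibitem[Hv]{Hv}
{\sc W.J.\ Harvey}, Boundary structure of the modular group, in ``Riemann Surfaces and Related Topics'', Ann.\ of Math.\ Stud.\ 97 (1981), 245--251.

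\bibitem[I]{I}
{\sc N.V.\ Ivanov}, Mapping class groups, in ``Handbook of Geometric Topology'', North-Holland (2002), 523--633.

\bibitem[JM]{JM}
{\sc C.\ Jensen, J.\ Meier}, The cohomology of right-angled Artin groups with group ring coefficients, Bull.\ London Math.\ Soc.\ 37 (2005), 711--718.

\bibitem[Mc]{Mc}
{\sc D.\ McCullough}, Virtually geometrically finite mapping class groups of 3-manifolds, J.\ Differential Geom.\ 33 (1991), 1--65.

\bibitem[McM]{McM}
{\sc C.T.\ McMullen}, The moduli space of Riemann surfaces is K\"ahler hyperbolic, Ann.\ of Math.\ (2) 151 (2000), 327--357.

\bibitem[PW]{PW}
{\sc D.\ Petersen, R.D.\ Wade}, The handlebody group is a virtual duality group, arXiv:2405.15515.

\bibitem[RSVW]{RSVW}
{\sc R.\ Ramadas, R.\ Silversmith, K.\ Vogtmann, R.R.\ Winarski}, Handlebodies, Outer space, and tropical geometry, arXiv:2507.02440.

\bibitem[Ri]{Ri}
{\sc M.\ Riesz}, Sur les fonctions conjugu\'ees, Math.\ Z.\ 27 (1928), 218--244.

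\end{thebibliography}
\end{document}
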